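\documentclass[12pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\pos}[1]{\left(#1\right)_{+}}

\title{Exact weak saturation numbers for uniform families of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
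Suppose that an edge may be added to an $r$-uniform hypergraph on $n$ vertices whenever it lies in a set of $m$ vertices that then spans at least $\ell$ edges. How many edges are needed at the start in order to reach the complete hypergraph? Problems of this kind go back to Bollob\'as and Tuza. In 2001 Pikhurko gave a construction for all $n,r,m,\ell$, conjectured that it is optimal, and verified this for a range of parameters. We determine the minimum for all values of the parameters and prove the conjecture. The lower bound is a weighted difference of two polymatroid rank functions defined in the exterior algebra, which we compare by differentiating with respect to the coefficients of generic linear forms. We also obtain the maximum size of a degenerate uniform hypergraph and a sharp skew Bollob\'as theorem with multiplicities.
\end{abstract}

\section{Introduction}

\begin{definition}\label{def:wsat}
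Let $n\ge m>r\ge 1$ and $1\le \ell\le\binom mr$ be integers. The \emph{uniform family} $\mc H_r(m,\ell)$ consists of all $r$-uniform hypergraphs with $m$ vertices and $\ell$ edges, isolated vertices being allowed. An $r$-uniform hypergraph $G$ on $[n]$ is \emph{weakly $\mc H_r(m,\ell)$-saturated} if its non-edges can be listed as $R_1,\ldots,R_k$ so that, for every $i$, some $m$-set containing $R_i$ spans at least $\ell$ edges of $G\cup\{R_1,\ldots,R_i\}$. Such an $m$-set is a \emph{witness} for step $i$. We write $\wsat(n,\mc H_r(m,\ell))$ for the least number of edges in such a hypergraph $G$.
\end{definition}

A witness exists exactly when $R_i$ lies in a copy of a member of $\mc H_r(m,\ell)$, so this is the usual weak saturation number of the family. For $\ell=\binom mr$ the family consists of a single clique. This is the case of Bollob\'as's original problem~\cite{Bollobas}, and its solution is equivalent to the skew version of the two families theorem.

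\begin{theorem}[\cite{Lovasz,Frankl,KalaiRigid,KalaiHyper,Alon}]\label{thm:clique}
Let $n\ge m>r\ge 1$ be integers. Then
\[\wsat\left(n,\mc H_r\left(m,\tbinom mr\right)\right)=\binom nr-\binom{n-m+r}{r}.\]
\end{theorem}

Other uniform families were considered by Tuza~\cite{Tuza}, who conjectured the answer for $m=r+1$. Erd\H os, F\"uredi and Tuza~\cite{EFT} settled the case $\ell=3$, and Pikhurko~\cite{PikhurkoExterior} proved Tuza's conjecture in full.

\begin{theorem}[\cite{PikhurkoExterior}]\label{thm:tuza}
Let $n\ge r+1\ge \ell\ge 2$ be integers. Then
\[\wsat(n,\mc H_r(r+1,\ell))=\binom{n-r+\ell-2}{\ell-2}.\]
\end{theorem}

For general parameters, Pikhurko~\cite{PikhurkoCount} proposed a weakly saturated hypergraph $G(n,r,m,\ell)$ on $[n]$, which can be described recursively. For $n=m$, take any $\ell-1$ edges. For $n>m$, take $G(n-1,r,m,\ell)$ and add a vertex $n$ whose link is
\[G(n-1,r-1,m-1,\ell'),\qquad \ell'=\ell-\binom{m-1}{r},\]
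where the link is empty if $\ell'\le 1$.

\begin{conjecture}[\cite{PikhurkoCount}]\label{conj:pikhurko}
For all $n\ge m>r\ge1$ and $1\le\ell\le\binom mr$, the hypergraph $G(n,r,m,\ell)$ has the least number of edges among all weakly $\mc H_r(m,\ell)$-saturated hypergraphs on $n$ vertices.
\end{conjecture}

In the same paper he introduced a family of count matroids and used it to verify the conjecture for a range of parameters. To our knowledge, the general case has remained open since then. We determine the weak saturation number of every uniform family, for every $n$.

\begin{theorem}\label{thm:main}
Let $n\ge m>r\ge1$ and $1\le\ell\le\binom mr$ be integers, and put $t=\binom mr-\ell+1$. Then
\begin{equation}\label{eq:main}
\wsat(n,\mc H_r(m,\ell))=\ell-1+\sum_{j=1}^{r-1}\binom{n-m+j-1}{j}\pos{\binom{m-j}{r-j}-t}.
\end{equation}
\end{theorem}

Here $\pos{x}=\max(x,0)$, and $t$ is the largest number of edges that a witness can be missing just before it is used. Theorems~\ref{thm:clique} and~\ref{thm:tuza} are the cases $t=1$ and $m=r+1$. The right-hand side of \eqref{eq:main} is the number of edges of $G(n,r,m,\ell)$, which gives the following.

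\begin{corollary}\label{cor:pikhurko}
Conjecture~\ref{conj:pikhurko} is true.
\end{corollary}

Theorem~\ref{thm:main} is a consequence of a statement about how the upper shadow of a family grows when sets are added to it one at a time.

\begin{definition}\label{def:increments}
Let $a,u\ge1$ and $n\ge a+u$ be integers, and let $\sigma=(A_1,\ldots,A_N)$ be an ordering of $\binom{[n]}{a}$. \emph{Assign} each $(a+u)$-subset of $[n]$ to the first $A_i$ that it contains. The \emph{increment} $d_i(\sigma)$ is the number of sets assigned to $A_i$.
\end{definition}

The increments always sum to $\binom n{a+u}$. We show that the colexicographic order spreads this sum as evenly as possible.

\begin{theorem}\label{thm:majorization}
Let $a,u\ge1$ and $n\ge a+u$ be integers. For every ordering $\sigma$ of $\binom{[n]}a$ and every real $t\ge0$,
\begin{equation}\label{eq:majorization}
\sum_i\pos{d_i(\sigma)-t}\ \ge\ \sum_{x=a}^{n}\binom{x-1}{a-1}\pos{\binom{n-x}{u}-t}.
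\end{equation}
Equality holds for the colexicographic order.
\end{theorem}

Equivalently, the increments of any ordering majorize those of the colexicographic order.

\paragraph{Proof Strategy}
The standard algebraic approach~\cite{KalaiHyper} looks for a matroid on the edges of the complete hypergraph in which no step of the process increases the rank. For a uniform family, one matroid has to cope with every possible position of the $t$ missing edges in a witness. We avoid constructing such a matroid and work instead with the complements of the witnesses, which are sets of size $a=n-m$.

On these sets we define polymatroids $\rho_0,\rho_1,\ldots$, using the powers of an ideal $J$ generated by generic linear forms in the exterior algebra. The first of them, $\rho_0$, is a matroid of the kind used to prove Theorem~\ref{thm:clique}. The main step is to show that a set which does not increase $\rho_0$ cannot increase any $\rho_k$. It follows that, for $u=m-r$, the function $\rho_u-t\rho_0$ grows by at most $\pos{d_i-t}$ at step $i$. A suitable choice of the number of generators of $J$ then makes the resulting bound exact.

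The main step is proved by differentiation. A monomial has constant coefficients, so any expression of it in terms of the generic forms has derivative zero, and this yields an expression for its multiples in terms of the next power of $J$. Subspaces of the type we use appear in Kalai's work on intersection patterns of convex sets~\cite{KalaiConvex}. Differentiation with respect to the coefficients of a generic linear form is a known device in the theory of generic initial ideals; see Green~\cite{Green} and Fl\o ystad~\cite{Floystad}. Our proofs use no results from these papers.

\paragraph{Paper Structure}
Section~\ref{sec:prelim} translates weak saturation into a problem about increments and computes the increments of the colexicographic order. Section~\ref{sec:algebra} contains the differentiation argument. Section~\ref{sec:lower} introduces the polymatroids and proves Theorems~\ref{thm:majorization} and~\ref{thm:main}. Section~\ref{sec:optimality} deduces Corollary~\ref{cor:pikhurko}. Section~\ref{sec:consequences} gives two further applications, and Section~\ref{sec:questions} raises two questions.

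\paragraph{Notation}
We write $[n]=\{1,\ldots,n\}$ and denote the family of $k$-subsets of $X$ by $\binom Xk$. Hypergraphs are identified with their edge sets, and $\binom pk=0$ for $0\le p<k$. For $\mc A\subseteq\binom{[n]}a$ and $k\ge 0$, the \emph{upper shadow} $\nabla_k\mc A$ is the family of $(a+k)$-subsets of $[n]$ that contain a member of $\mc A$. When $n$ and $a$ are fixed and $a\le q\le n$, we put
\[U_k(q)=\left|\left\{B\in\binom{[n]}{a+k}\ \middle|\ |B\cap[q]|\ge a\right\}\right|.\]
In particular, $U_0(q)=\binom qa$.

\section{Preliminary facts about increments}\label{sec:prelim}

\subsection{Reduction to orderings}

A saturation process can be summarized by the order in which it first uses its witnesses.

\begin{proposition}\label{prop:reduction}
Let $n>m>r\ge1$ and $1\le\ell\le\binom mr$ be integers. Put $t=\binom mr-\ell+1$, $a=n-m$ and $u=m-r$. Then
\[\wsat(n,\mc H_r(m,\ell))=\min_\sigma\sum_i\pos{d_i(\sigma)-t},\]
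where $\sigma$ ranges over the orderings of $\binom{[n]}a$.
\end{proposition}

\begin{proof}
An ordering $\sigma=(A_1,\ldots,A_N)$ corresponds to an ordering of the $m$-sets $M_i=[n]\setminus A_i$. Let $\mc R_i$ be the family of $r$-sets that lie in $M_i$ and in no $M_j$ with $j<i$. These classes partition $\binom{[n]}r$. An $r$-set belongs to $\mc R_i$ exactly when its complement, which has size $n-r=a+u$, is assigned to $A_i$. Hence $|\mc R_i|=d_i(\sigma)$.

For the upper bound, fix $\sigma$ and let $G$ consist of $\pos{d_i(\sigma)-t}$ sets from each class $\mc R_i$. Add the non-edges class by class, in increasing order of $i$. When class $i$ is reached, all $r$-subsets of $M_i$ outside $\mc R_i$ are present, since they belong to earlier classes. So at most $t$ of the $r$-subsets of $M_i$ are absent. After each addition from $\mc R_i$, the set $M_i$ therefore spans at least $\binom mr-t+1=\ell$ edges and is a witness. Thus $G$ is weakly saturated.

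For the lower bound, let $G$ be weakly saturated, with non-edges $R_1,\ldots,R_k$ as in Definition~\ref{def:wsat}, and choose one witness for each step. List the chosen witnesses in order of first use, followed by all other $m$-sets. Let $\sigma$ be the corresponding ordering of the complements. We claim that each class $\mc R_i$ contains at most $t$ non-edges of $G$.

If $M_i$ is not a chosen witness, then $\mc R_i$ contains no non-edge, because every non-edge lies in a chosen witness. Otherwise, suppose that $M_i$ is first used at step $p$. The sets $R_1,\ldots,R_{p-1}$ lie in witnesses listed before $M_i$, so none of them belongs to $\mc R_i$. Just before step $p$, the set $M_i$ spans at least $\ell-1$ edges, so it contains at most $t$ of the sets $R_p,\ldots,R_k$. This proves the claim.

Consequently $|G\cap\mc R_i|\ge\pos{d_i(\sigma)-t}$ for every $i$, and we sum over $i$.
\end{proof}

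\subsection{The colexicographic order}

In the colexicographic order, $A$ precedes $A'$ if the largest element of their symmetric difference lies in $A'$.

\begin{proposition}\label{prop:colex}
Let $a,u\ge1$ and $n\ge a+u$ be integers. In the colexicographic order of $\binom{[n]}a$, the increment of a set $A$ is $\binom{n-\max A}{u}$. Moreover, for all $a\le q\le n$,
\begin{equation}\label{eq:colex-sums}
\sum_{x=a}^q\binom{x-1}{a-1}=U_0(q),\qquad \sum_{x=a}^q\binom{x-1}{a-1}\binom{n-x}{u}=U_u(q).
\end{equation}
\end{proposition}

\begin{proof}
The first $a$-subset of a set $B$ consists of the $a$ smallest elements of $B$. So the sets assigned to $A$ are those obtained by adding to $A$ any $u$ elements larger than $\max A$.

There are $\binom{x-1}{a-1}$ sets $A$ with $\max A=x$. Hence the first sum counts the $a$-subsets of $[q]$, and the second counts the $(a+u)$-sets whose $a$ smallest elements lie in $[q]$.
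\end{proof}

\section{Generic ideals in the exterior algebra}\label{sec:algebra}

Throughout this section, $n\ge1$ and $0\le v\le n$ are fixed integers.

\subsection{Powers of a generic ideal}

Let $z_{ix}$, for $i\in[v]$ and $x\in[n]$, be independent variables, and let $\K=\Q(z_{ix})$ be the field of rational functions in them. Let $E$ be the exterior algebra over $\K$ with generators $e_1,\ldots,e_n$. We write its product by juxtaposition. For $S\subseteq[n]$, let $e_S$ be the product of the $e_x$, $x\in S$, in increasing order. These monomials form a basis of $E$, and those with $|S|=p$ span the homogeneous component $E_p$.

\begin{definition}
For $i\in[v]$, put $f_i=\sum_{x=1}^n z_{ix}e_x$. For $P\subseteq[v]$, let $f_P$ be the product of the $f_i$, $i\in P$, in increasing order. For $k\ge1$, define
\[J^k=\Bigg\{\sum_{P\in\binom{[v]}k}f_P\,g_P\ \Bigg|\ g_P\in E\Bigg\}.\]
\end{definition}

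Thus $J^k$ is the $k$-th power of the ideal $J=J^1$ generated by $f_1,\ldots,f_v$, and $J^k=0$ for $k>v$. Each $J^k$ is a graded ideal, and $f_iJ^k\subseteq J^{k+1}$ for $i\in[v]$.

\begin{proposition}\label{prop:dimension}
Let $a\ge1$ and $k\ge0$ be integers with $a\le n-v$ and $a+k\le n$. Then the image of $E_{a+k}$ in $E/J^{k+1}$ has dimension $U_k(n-v)$.
\end{proposition}

\begin{proof}
The forms $f_1,\ldots,f_v$ are linearly independent over $\K$, so they extend to a basis $f_1,\ldots,f_n$ of $E_1$. The products $f_S$, $S\subseteq[n]$, form a basis of $E$, and $J^{k+1}$ is spanned by those with $|S\cap[v]|\ge k+1$. The required dimension is therefore the number of $(a+k)$-sets with at most $k$ elements in $[v]$. These are the $(a+k)$-sets with at least $a$ elements in the $(n-v)$-set $[n]\setminus[v]$.
\end{proof}

\subsection{Differentiation}

For $i\in[v]$ and $x\in[n]$, let $D_{ix}\colon E\to E$ differentiate the coefficients in the monomial basis:
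\[D_{ix}\Big(\sum_S c_Se_S\Big)=\sum_S\frac{\partial c_S}{\partial z_{ix}}\,e_S.\]
This map is additive. Since $e_Se_T$ is either $0$ or $\pm e_{S\cup T}$, it satisfies the product rule without signs:
\[D_{ix}(gh)=D_{ix}(g)\,h+g\,D_{ix}(h).\]
We also have $D_{ix}f_i=e_x$, and $D_{ix}f_j=0$ for $j\ne i$.

\begin{definition}
For $x\in[n]$, define an additive map $\Theta_x\colon E\to E$ by
\[\Theta_x(g)=\sum_{i=1}^v f_i\,D_{ix}(g).\]
\end{definition}

Modulo the next power of $J$, this map acts on $J^k$ as multiplication by $-k\,e_x$.

\begin{proposition}\label{prop:theta}
Let $k\ge1$, $x\in[n]$ and $y\in J^k$. Then
\[\Theta_x(y)+k\,e_xy\in J^{k+1}.\]
\end{proposition}

\begin{proof}
By additivity, we may assume that $y=f_Pg$ with $P\in\binom{[v]}k$ and $g\in E$. The product rule gives
\begin{equation}\label{eq:leibniz}
\Theta_x(y)=\sum_{i=1}^v f_i\,D_{ix}(f_P)\,g+\sum_{i=1}^v f_i\,f_P\,D_{ix}(g).
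\end{equation}
The second sum lies in $J^{k+1}$.

In the first sum, $D_{ix}(f_P)=0$ unless $i\in P$. For $i\in P$, write $f_P=f_{P'}f_if_{P''}$, where $P'$ and $P''$ consist of the elements of $P$ smaller and larger than $i$, respectively. Exchanging two factors of degree one changes the sign of a product, so
\[f_i\,D_{ix}(f_P)=f_i\,f_{P'}\,e_x\,f_{P''}=-e_x\,f_{P'}\,f_i\,f_{P''}=-e_xf_P.\]
Hence the first sum in \eqref{eq:leibniz} equals $-k\,e_xf_Pg=-k\,e_xy$.
\end{proof}

For a family $\mc A$ of subsets of $[n]$, let $I(\mc A)$ be the $\K$-span of the monomials $e_S$ such that $S$ contains a member of $\mc A$. This is a graded ideal. Being spanned by monomials, it is mapped into itself by every $D_{ix}$, and hence by every $\Theta_x$.

\begin{proposition}\label{prop:lifting}
Let $\mc A$ be a family of subsets of $[n]$, and let $A\subseteq B\subseteq[n]$. If $e_A\in J+I(\mc A)$, then
\[e_B\in J^{|B\setminus A|+1}+I(\mc A).\]
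\end{proposition}

\begin{proof}
Write $I=I(\mc A)$. By induction on $|B\setminus A|$, it is enough to show that if $k\ge1$, $e_S\in J^k+I$ and $x\notin S$, then $e_{S\cup\{x\}}\in J^{k+1}+I$.

Let $e_S=y+w$ with $y\in J^k$ and $w\in I$. The coefficients of $e_S$ are constant, so $\Theta_x(e_S)=0$. Therefore
\[\Theta_x(y)=-\Theta_x(w)\in I.\]
By Proposition~\ref{prop:theta}, it follows that $k\,e_xy\in J^{k+1}+I$. Since $\K$ has characteristic zero, we may divide by $k$. As $e_xw\in I$, we conclude that
\[\pm e_{S\cup\{x\}}=e_xy+e_xw\in J^{k+1}+I.\qedhere\]
\end{proof}

\section{Lower bound via polymatroids}\label{sec:lower}

\subsection{Shadow polymatroids}

Fix integers $1\le a\le q\le n$, and take $v=n-q$ in the notation of Section~\ref{sec:algebra}.

\begin{definition}
Let $0\le k\le n-a$. For $\mc A\subseteq\binom{[n]}a$, let $\rho_k(\mc A)$ be the dimension of the subspace of $E/J^{k+1}$ spanned by the images of the monomials $e_B$ with $B\in\nabla_k\mc A$.
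\end{definition}

This subspace is a sum of subspaces indexed by the members of $\mc A$. So $\rho_k$ is the rank function of a polymatroid on $\binom{[n]}a$, that is, it is non-decreasing, submodular and zero on the empty family. The properties that we need are collected below.

\begin{proposition}\label{prop:polymatroids}
Let $0\le k\le n-a$, $\mc A\subseteq\binom{[n]}a$ and $A\in\binom{[n]}a$. Put $\mc A'=\mc A\cup\{A\}$. Then the following hold.
\begin{enumerate}
\item[(i)] $\rho_k\big(\binom{[n]}a\big)=U_k(q)$.
\item[(ii)] $0\le\rho_k(\mc A')-\rho_k(\mc A)\le|\nabla_k\mc A'\setminus\nabla_k\mc A|$.
\item[(iii)] If $\rho_0(\mc A')=\rho_0(\mc A)$, then $\rho_k(\mc A')=\rho_k(\mc A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Proposition~\ref{prop:dimension}. Part (ii) holds because each additional vector raises the dimension of a span by at most one.

For (iii), the hypothesis says that the image of $e_A$ in $E/J$ lies in the span of the images of the monomials indexed by $\mc A$. In particular, $e_A\in J+I(\mc A)$. Let $B$ be an $(a+k)$-set containing $A$. By Proposition~\ref{prop:lifting},
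\[e_B\in J^{k+1}+I(\mc A).\]
Both ideals are graded, and the component of $I(\mc A)$ of degree $a+k$ is spanned by the monomials indexed by $\nabla_k\mc A$. Hence the image of $e_B$ in $E/J^{k+1}$ lies in the subspace that defines $\rho_k(\mc A)$. Every member of $\nabla_k\mc A'\setminus\nabla_k\mc A$ is such a set $B$, so the subspace does not grow.
\end{proof}

\begin{theorem}\label{thm:polymatroid-bound}
Let $a,u\ge1$, $n\ge a+u$ and $a\le q\le n$ be integers. For every ordering $\sigma$ of $\binom{[n]}a$ and every real $t\ge 0$,
\[\sum_i\pos{d_i(\sigma)-t}\ge U_u(q)-t\,U_0(q).\]
\end{theorem}

\begin{proof}
Let $\sigma=(A_1,\ldots,A_N)$ and $\mc A_i=\{A_1,\ldots,A_i\}$, so that $d_i(\sigma)=|\nabla_u\mc A_i\setminus\nabla_u\mc A_{i-1}|$. Put $\Phi=\rho_u-t\rho_0$. We claim that, for every $i$,
\begin{equation}\label{eq:one-step}
\Phi(\mc A_i)-\Phi(\mc A_{i-1})\le\pos{d_i(\sigma)-t}.
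\end{equation}
By Proposition~\ref{prop:polymatroids}(ii) with $k=0$, the difference $\rho_0(\mc A_i)-\rho_0(\mc A_{i-1})$ is $0$ or $1$. If it is $0$, then the left-hand side of \eqref{eq:one-step} vanishes by Proposition~\ref{prop:polymatroids}(iii). If it is $1$, then the left-hand side is at most $d_i(\sigma)-t$ by Proposition~\ref{prop:polymatroids}(ii) with $k=u$. This proves \eqref{eq:one-step}.

Now sum \eqref{eq:one-step} over $i$. We have $\Phi(\mc A_0)=0$, and $\Phi(\mc A_N)=U_u(q)-t\,U_0(q)$ by Proposition~\ref{prop:polymatroids}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:majorization}}

The equality statement follows from Proposition~\ref{prop:colex}, since exactly $\binom{x-1}{a-1}$ sets have largest element $x$.

If $\binom{n-a}u\le t$, then the right-hand side of \eqref{eq:majorization} is zero and there is nothing more to prove. Otherwise, let $q$ be the largest integer with $a\le q\le n$ and $\binom{n-q}u>t$. Since $\binom{n-x}u$ is non-increasing in $x$, the right-hand side of \eqref{eq:majorization} equals
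\[\sum_{x=a}^q\binom{x-1}{a-1}\left(\binom{n-x}u-t\right).\]
By \eqref{eq:colex-sums}, this is $U_u(q)-t\,U_0(q)$, and Theorem~\ref{thm:polymatroid-bound} gives the inequality. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $n=m$, then the only possible witness is $[n]$, and a hypergraph is weakly saturated exactly when it has at least $\ell-1$ edges. This agrees with \eqref{eq:main}, because $\binom{j-1}j=0$ for $j\ge1$.

Let $n>m$, and put $a=n-m$ and $u=m-r$. By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:majorization}, the weak saturation number equals the right-hand side of \eqref{eq:majorization}. Substituting $x=a+j$ gives
\[\wsat(n,\mc H_r(m,\ell))=\sum_{j=0}^{m}\binom{n-m+j-1}{j}\pos{\binom{m-j}{m-r}-t}.\]
The term with $j=0$ is $\binom mr-t=\ell-1$. The terms with $j\ge r$ vanish, since there $\binom{m-j}{m-r}\le1\le t$. In the remaining terms, $\binom{m-j}{m-r}=\binom{m-j}{r-j}$. \qed

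\section{Optimality of Pikhurko's construction}\label{sec:optimality}

Corollary~\ref{cor:pikhurko} follows from Theorem~\ref{thm:main} and the next proposition, which records the elementary properties of the construction.

\begin{proposition}
Let $n\ge m>r\ge1$ and $1\le\ell\le\binom mr$ be integers. Then $G(n,r,m,\ell)$ is weakly $\mc H_r(m,\ell)$-saturated, and its number of edges is the right-hand side of \eqref{eq:main}.
\end{proposition}

\begin{proof}
We use induction on $n$. Both statements are clear for $n=m$, so let $n>m$. Put $t=\binom mr-\ell+1$ and $\ell'=\ell-\binom{m-1}r$. By Pascal's rule,
\begin{equation}\label{eq:same-t}
\binom{m-1}{r-1}-\ell'+1=t.
\end{equation}
If $r=1$, then $\ell'\le1$. So whenever $\ell'\ge2$, the parameters $(n-1,r-1,m-1,\ell')$ satisfy the hypotheses of the proposition, with the same value of $t$.

To saturate $G(n,r,m,\ell)$, first add all edges inside $[n-1]$, using the induction hypothesis. After this, if $M$ is an $(m-1)$-subset of $[n-1]$, then $M\cup\{n\}$ spans at least $\ell$ edges as soon as $M$ spans at least $\ell'$ edges of the link of $n$. The link can therefore be completed, trivially if $\ell'\le1$ and by the induction hypothesis otherwise.

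Denote the right-hand side of \eqref{eq:main} by $W(n)$. By Pascal's rule,
\begin{equation}\label{eq:difference}
W(n)-W(n-1)=\sum_{j=1}^{r-1}\binom{n-m+j-2}{j-1}\pos{\binom{m-j}{r-j}-t}.
\end{equation}
If $\ell'\le1$, then $t\ge\binom{m-1}{r-1}$ by \eqref{eq:same-t}, and this sum is zero. If $\ell'\ge2$, then its first term is $\ell'-1$, and shifting $j$ by one shows that the sum is the right-hand side of \eqref{eq:main} for the parameters $(n-1,r-1,m-1,\ell')$. In both cases \eqref{eq:difference} is the size of the link of $n$, as required.
\end{proof}

\section{Degenerate hypergraphs and set pairs}\label{sec:consequences}

Since $\min(d,t)=d-\pos{d-t}$ and the sum of the increments does not depend on the ordering, Theorem~\ref{thm:majorization} can be restated as
\begin{equation}\label{eq:min-form}
\sum_i\min\big(d_i(\sigma),t\big)\le\sum_{x=a}^n\binom{x-1}{a-1}\min\left(\binom{n-x}u,\,t\right),
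\end{equation}
again with equality for the colexicographic order. We give two applications of this form.

\subsection{Degenerate hypergraphs}

\begin{definition}
Let $b>a\ge1$ and $t\ge1$ be integers. A $b$-uniform hypergraph is \emph{$(a,t)$-degenerate} if every subhypergraph with at least one edge has an $a$-set that lies in at least one and at most $t$ of its edges.
\end{definition}

Repeated deletion shows that such a hypergraph on $n$ vertices has at most $t\binom na$ edges. The exact maximum is as follows.

\begin{corollary}
Let $n\ge b>a\ge1$ and $t\ge1$ be integers. The maximum number of edges in an $(a,t)$-degenerate $b$-uniform hypergraph on $[n]$ is
\[\sum_{x=a}^n\binom{x-1}{a-1}\min\left(\binom{n-x}{b-a},\,t\right).\]
\end{corollary}

\begin{proof}
Put $u=b-a$. Given an $(a,t)$-degenerate hypergraph, repeatedly choose an $a$-set whose current degree is between $1$ and $t$, and delete all edges containing it. The chosen sets are distinct. Extend their sequence to an ordering $\sigma$ of $\binom{[n]}a$. The edges deleted at step $i$ are assigned to the $i$-th set, so there are at most $\min(d_i(\sigma),t)$ of them. The upper bound now follows from \eqref{eq:min-form}.

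Conversely, let $\sigma=(A_1,\ldots,A_N)$ be the colexicographic order, and for each $i$ take $\min(d_i(\sigma),t)$ of the sets assigned to $A_i$ as edges. In a non-empty subhypergraph, consider the first $A_i$ of positive degree. All edges of the subhypergraph that contain $A_i$ are assigned to it, so its degree is at most $t$.
\end{proof}

\subsection{A skew two families theorem with multiplicities}

\begin{corollary}
Let $a,r,t\ge1$ and $n>a+r$ be integers. Let $A_1,\ldots,A_p\in\binom{[n]}a$, and let $\mc B_1,\ldots,\mc B_p\subseteq\binom{[n]}r$ be families with at most $t$ members each. Suppose that every member of $\mc B_i$ is disjoint from $A_i$ and meets $A_j$ for all $j<i$. Then
\[\sum_{i=1}^p|\mc B_i|\le\sum_{j=0}^r\binom{a+j-1}{j}\min\left(\binom{n-a-j}{r-j},\,t\right),\]
and this bound is attained for all $a,r,t,n$.
\end{corollary}

\begin{proof}
If $A_i$ repeats an earlier set, then $\mc B_i$ is empty, so we may assume that the $A_i$ are distinct. Extend them to an ordering $\sigma$ of $\binom{[n]}a$, and put $u=n-a-r$. An $r$-set is disjoint from $A_i$ and meets all earlier sets exactly when its complement is assigned to $A_i$. Hence $|\mc B_i|\le\min(d_i(\sigma),t)$, and for any ordering the families can be chosen so that equality holds for all $i$. It remains to apply \eqref{eq:min-form} and its equality case, with $x=a+j$.
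\end{proof}

For $t=1$ the bound is $\binom{a+r}r$, as in the skew two families theorem~\cite{Lovasz,Frankl}.

\section{Open questions}\label{sec:questions}

Let $H$ be an $r$-uniform hypergraph with $m$ vertices and $\ell$ edges. Every weakly $H$-saturated hypergraph is weakly $\mc H_r(m,\ell)$-saturated, so the right-hand side of \eqref{eq:main} is a lower bound on $\wsat(n,H)$. Our extremal processes, however, may use different members of the family at different steps.

\begin{question}
For which $r,m,\ell$ is there a single $H\in\mc H_r(m,\ell)$ such that $\wsat(n,H)=\wsat(n,\mc H_r(m,\ell))$ for all large $n$?
\end{question}

Theorem~\ref{thm:clique} has a multipartite version, due to Alon~\cite{Alon}. We do not know whether Theorem~\ref{thm:majorization} has one.

\begin{question}
Let $a_j,u_j\ge 1$ and $n_j\ge a_j+u_j$ for $j\in[p]$. Order the tuples $(A_1,\ldots,A_p)$ with $A_j\in\binom{[n_j]}{a_j}$ arbitrarily, and assign each tuple $(B_1,\ldots,B_p)$ with $B_j\in\binom{[n_j]}{a_j+u_j}$ to the first tuple that it contains coordinatewise. Do the resulting increments always majorize the numbers $\prod_{j=1}^p\binom{n_j-\max A_j}{u_j}$?
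\end{question}

\end{document}
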